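\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notations}
\newtheorem{hypothesis}{Hypothesis}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sing}{\operatorname{Sing}}

\begin{document}

\title[A short proof of the singular dynamics theorem]{A short proof of the singular dynamics theorem for discrete weak K.A.M. solutions of exact twist maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u_c$ be a discrete weak K.A.M. solution of an exact twist map at cohomology class $c$. Du and Su proved that the optimal forward map $\Sigma_+$ of $u_c$ lifts a monotone Lipschitz circle map, propagates the singularities of $u_c$, and has rotation number $\alpha'(c)$. We derive their theorem from two elementary bounds on the excess in the Lax-Oleinik inequality and one telescoping sum. The proof uses neither the calculus of semiconcave functions nor the Aubry set. It gives an explicit Lipschitz constant, and the same sum also shows that $\alpha$ is differentiable.
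\end{abstract}

\maketitle

\section{Introduction}

Twist maps of the annulus go back to Poincar\'e's work in celestial mechanics. Aubry and Le Daeron \cite{ALD83} and Mather \cite{Mat82} showed that they have action minimizing invariant sets of every rotation number. Weak K.A.M. theory places these sets on the graphs of the derivatives of certain periodic functions. These functions may have corners, and this note is about a dynamics that carries corners to corners.

Let $f$ be an exact twist map of $\mathbb{T}\times\R$, and let $S$ be the generating function of a lift of $f$. For a cohomology class $c\in\R$, put $S_c(x,y)=S(x,y)+c(x-y)$. The \emph{discrete backward and forward Lax-Oleinik operators} act on continuous $1$-periodic functions by
\[
T^-[u](y)=\inf_{x\in\R}\{u(x)+S_c(x,y)\},\qquad T^+[u](x)=\sup_{y\in\R}\{u(y)-S_c(x,y)\}.
\]
There is exactly one number $\alpha(c)$ for which the equation
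\begin{equation}\label{eq:wkam}
u=T^-[u]+\alpha(c)
\end{equation}
has a continuous $1$-periodic solution. The solutions are the \emph{discrete weak K.A.M. solutions} at class $c$, and $\alpha$ is \emph{Mather's $\alpha$-function}, which is known to be differentiable \cite{Mat90,Mat91}.

We give a new proof of the main theorem of Du and Su \cite[Theorem 1.1]{DS24}.

\begin{theorem}\label{thm:main}
Let $f$ be an exact twist map, $c\in\R$, and $u_c$ any discrete weak K.A.M. solution at class $c$. Then the optimal forward map
\[
\Sigma_+(x):=\mathop{\arg\max}_{y\in\R}\{u_c(y)-S_c(x,y)\}
\]
is single-valued on $\R$, and:
\begin{enumerate}
\item[(i)] $\Sigma_+(x+1)=\Sigma_+(x)+1$ for all $x$;
\item[(ii)] $\Sigma_+$ is non-decreasing and Lipschitz continuous;
\item[(iii)] if $u_c$ is not differentiable at $x$, then it is not differentiable at $\Sigma_+(x)$;
\item[(iv)] $\lim_{n\to+\infty}\frac1n\big(\Sigma_+^n(x)-x\big)=\alpha'(c)$ for all $x$.
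\end{enumerate}
\end{theorem}

Iteration gives the global propagation of singularities \cite[Theorem 1.2]{DS24}.

\begin{theorem}\label{thm:orbit}
In the setting of Theorem \ref{thm:main}, suppose that $u_c$ is not differentiable at $x_0$, and let $x_n=\Sigma_+^n(x_0)$. Then $u_c$ is differentiable at no $x_n$, and $(x_n-x_0)/n\to\alpha'(c)$.
\end{theorem}

The idea of following singularities along the maximizers of $T^+$ is due to Cannarsa and Cheng \cite{CC17}, in continuous time; see also \cite{Zha20} for twist maps. The closest earlier work in discrete time is that of Arnaud and Zavidovique \cite{AZ22,Zav23}. They describe the pseudo-graphs of the solutions $u_c$ and the rotation numbers of their backward orbits, building on Aubry-Mather theory. As noted in \cite[Section 4.1]{DS24}, it is already stated in \cite{Zav23} that $T^+[u_c]$ is $C^1$, which amounts to the single-valuedness of $\Sigma_+$.

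The proof in \cite{DS24} obtains single-valuedness from injectivity and surjectivity properties of the optimal maps. It proves a $C^{1,1}$ estimate on the set where $T^+\circ T^-[u_c]=u_c$, and then analyzes the fibers of $\Sigma_+$ in order to extend the Lipschitz bound to $\R$ and to prove (iii). For (iv) it uses the Aubry set and quotes the value of its rotation number.

We need none of these steps. We work with one non-negative function, the excess
\[
E(x,y)=u_c(x)+S_c(x,y)+\alpha(c)-u_c(y).
\]
It has a quadratic upper bound at each of its zeros and a bilinear lower bound at each point of the graph of $\Sigma_+$. Comparing the two gives single-valuedness, monotonicity and the Lipschitz bound in a single inequality. Item (iii) is then a first order condition, and (iv) follows by summing the excesses of two cohomology classes along one orbit.

The ingredients have classical origins. The upper bound is the usual weak K.A.M. argument for differentiability at an interior point of a calibrated chain (see \cite{GT11,Zav23}). The lower bound comes from the non-crossing lemma of \cite{ALD83} in quantitative form; for the cost $-xy$ it is Fitzpatrick's bound on the Fenchel-Young gap \cite{Fit88}. Playing one against the other is modeled on the proof that a convex semiconcave function is $C^{1,1}$, which also lies behind \cite{Ber07}. The proof of (iv) combines Poincar\'e's bound on the displacement of a monotone circle map with a finite-time form of Mather's observation that rotation numbers of minimizers are subgradients of $\alpha$ \cite{Mat91}. What we add is the direct route from these ingredients to the theorem.

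\subsection{Notations and Hypotheses}

\begin{notation}
Partial derivatives of $S$ are written $\partial_1S$, $\partial_{12}S$, and so on. The set of points at which a function $v$ is not differentiable is $\Sing(v)$. We fix $c$ and write $u=u_c$. Until single-valuedness is proved, $\Sigma_+(x)$ denotes the set of maximizers.
\end{notation}

Twist maps are understood as in \cite[Appendix B]{DS24}. Their generating functions satisfy the following hypothesis (see also \cite[Appendix 1]{MMS89}), and we use nothing else about $f$.

\begin{hypothesis}\label{hyp}
The function $S:\R^2\to\R$ is $C^2$, $S(x+1,y+1)=S(x,y)$, and $\partial_{12}S\le-\varepsilon$ on $\R^2$ for some $\varepsilon>0$.
\end{hypothesis}

\subsection{Plan for this paper}
Section \ref{sec:excess} proves the two bounds on the excess, and Section \ref{sec:proofs} deduces Theorems \ref{thm:main} and \ref{thm:orbit}. The statement of (iv) presupposes that $\alpha'(c)$ exists. Appendix \ref{sec:alpha} proves this too, so the only result we take on trust is the existence theorem that defines $\alpha$ and $u_c$.

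\section{Discrete weak K.A.M. theory on the circle}\label{sec:excess}

\subsection{The excess}
By Hypothesis \ref{hyp}, the functions $S(s,s)$ and $\partial_2S(s,s)$ are periodic, hence bounded in absolute value by some $C$. Therefore
\[
S(x,y)=S(x,x)+\int_x^y\!\partial_2S(s,s)\,ds-\int_x^y\!\!\int_x^s\partial_{12}S(r,s)\,dr\,ds\ \ge\ \frac{\varepsilon}{2}(y-x)^2-C|y-x|-C.
\]
So the following standard result applies to $A=S_c$ for every $c$.

\begin{theorem}[Discrete weak K.A.M. theorem, see \cite{GT11}]\label{thm:wkam}
Let $A:\R^2\to\R$ be continuous, with $A(x+1,y+1)=A(x,y)$ and $A(x,y)\to+\infty$ as $|y-x|\to\infty$. There is a unique $\lambda\in\R$ for which some continuous $1$-periodic function $v$ satisfies $v(y)=\inf_x\{v(x)+A(x,y)\}+\lambda$ for all $y$.
\end{theorem}

\begin{definition}
The \emph{excess} of $u$ is $E(x,y):=u(x)+S_c(x,y)+\alpha(c)-u(y)$.
\end{definition}

The excess is continuous, and $E(x+1,y+1)=E(x,y)$. Since $u$ is bounded and $S$ grows at least quadratically, there is $R>0$ with
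\begin{equation}\label{eq:coercive}
E(x,y)\ge|y-x|-R\qquad\text{for all }x,y.
\end{equation}
Thus $E$ attains its minimum in each variable separately. Equation \eqref{eq:wkam} and the definition of $\Sigma_+$ now read as follows.
\begin{enumerate}
\item[(E1)] $E\ge0$, and for every $z$ there is $w$ with $E(w,z)=0$.
\item[(E2)] $\Sigma_+(x)$ is the non-empty set of minimum points of $E(x,\cdot)$. In particular, $E(w,z)=0$ implies $z\in\Sigma_+(w)$.
\end{enumerate}

\subsection{Two bounds on the excess}
By periodicity, we can fix $K>0$ bounding $|\partial_{11}S|$ and $|\partial_{22}S|$ on the strip $|y-x|\le R+1$.

\begin{lemma}\label{lem:upper}
If $E(w,z)=0$, then $E(w+t,z)\le Kt^2$ for $|t|\le1$, and $u$ is differentiable at $w$.
\end{lemma}

\begin{proof}
By (E1), choose $w'$ with $E(w',w)=0$. The terms $u(w+t)$ cancel in
\[
\varphi(t):=E(w',w+t)+E(w+t,z)=S(w',w+t)+S(w+t,z)+\text{constant}.
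\]
So $\varphi$ is $C^2$ and non-negative with $\varphi(0)=0$, whence $\varphi'(0)=0$. By \eqref{eq:coercive}, $|w-w'|\le R$ and $|z-w|\le R$, so $\varphi''\le2K$ on $[-1,1]$. Hence
\[
0\le E(w+t,z)\le\varphi(t)\le Kt^2\qquad(|t|\le 1).
\]
In particular $E(\cdot,z)$ is differentiable at $w$, and it differs from $u$ by a $C^2$ function.
\end{proof}

\begin{lemma}\label{lem:lower}
If $y\in\Sigma_+(x)$, then $E(a,z)\ge\varepsilon(x-a)(z-y)$ for all $a,z\in\R$.
\end{lemma}

\begin{proof}
Since $E\ge0$, we may assume $(x-a)(z-y)>0$. Using $E(a,y)\ge0$ and $E(x,y)\le E(x,z)$, we get
\begin{align*}
E(a,z)&\ge E(a,z)-E(a,y)+E(x,y)-E(x,z)\\
&=-\int_a^x\!\!\int_y^z\partial_{12}S(r,s)\,ds\,dr\ \ge\ \varepsilon(x-a)(z-y).
\end{align*}
The equality holds because $E-S$ is a function of the first variable plus a function of the second.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:orbit}}\label{sec:proofs}

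\subsection{$\Sigma_+$ is a non-decreasing Lipschitz map}

\begin{proposition}\label{prop:lip}
The map $\Sigma_+$ is single-valued, non-decreasing and Lipschitz with constant $L:=4K/\varepsilon$. Moreover, $\Sigma_+(x+1)=\Sigma_+(x)+1$.
\end{proposition}

\begin{proof}
Let $y_1\in\Sigma_+(x_1)$ and $y_2\in\Sigma_+(x_2)$ with $d:=y_2-y_1>0$. Put $z=(y_1+y_2)/2$ and $t=\min\{1,d/L\}$, and choose $w$ with $E(w,z)=0$. Lemmas \ref{lem:upper} and \ref{lem:lower} give
\[
Kt^2\ge E(w-t,z)\ge\frac{\varepsilon d}{2}(x_1-w+t),\qquad
Kt^2\ge E(w+t,z)\ge\frac{\varepsilon d}{2}(w+t-x_2).
\]
Adding, we find $2t-(x_2-x_1)\le Lt^2/d\le t$. We have proved that
\begin{equation}\label{eq:key}
y_1<y_2\quad\Longrightarrow\quad x_2-x_1\ge\min\Big\{1,\frac{y_2-y_1}{L}\Big\}.
\end{equation}
In particular $y_1<y_2$ forces $x_1<x_2$, so $\Sigma_+$ is single-valued and non-decreasing. If $0\le x_2-x_1<1$, then \eqref{eq:key} gives $\Sigma_+(x_2)-\Sigma_+(x_1)\le L(x_2-x_1)$, and longer intervals are handled by subdivision. The last assertion follows from $E(x+1,y+1)=E(x,y)$.
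\end{proof}

\subsection{$\Sigma_+$ sends singular points to singular points}

\begin{proposition}\label{prop:sing}
If $u$ is differentiable at $y=\Sigma_+(x)$, then $u$ is differentiable at $x$.
\end{proposition}

\begin{proof}
Choose $w$ with $E(w,y)=0$. Both $E(x,\cdot)$ and $E(w,\cdot)$ are differentiable at $y$ and have a minimum there, so
\[
\partial_2S(x,y)=c+u'(y)=\partial_2S(w,y).
\]
Since $\partial_2S(\cdot,y)$ is strictly decreasing, $x=w$. Lemma \ref{lem:upper} concludes.
\end{proof}

\subsection{$\Sigma_+$ has rotation number $\alpha'(c)$}\label{sec:rot}

\begin{proposition}\label{prop:rot}
For all $x\in\R$ and $n\ge1$, we have $|\Sigma_+^n(x)-x-n\alpha'(c)|\le1$.
\end{proposition}

\begin{proof}
The function $D_n(x):=\Sigma_+^n(x)-x$ is continuous and $1$-periodic. If $x\le x'\le x+1$, then $\Sigma_+^n(x)\le\Sigma_+^n(x')\le\Sigma_+^n(x)+1$, so $|D_n(x')-D_n(x)|\le1$. Thus $I_n:=D_n(\R)$ is a compact interval of length at most $1$, and it suffices to show that $n\alpha'(c)\in I_n$.

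For $s\ne0$, put $q(s)=(\alpha(c+s)-\alpha(c))/s$. Let $v$ be a discrete weak K.A.M. solution at class $c+s$, let $\widetilde E\ge0$ be its excess, and put $g=v-u$. Then
\[
(E-\widetilde E)(x,y)=g(y)-g(x)+s\big(y-x-q(s)\big).
\]
Hence, for any points $x_0,\dots,x_n$,
\begin{equation}\label{eq:sum}
\sum_{i=0}^{n-1}(E-\widetilde E)(x_i,x_{i+1})=g(x_n)-g(x_0)+s\big(x_n-x_0-nq(s)\big).
\end{equation}
Take for $x_n$ a maximum point of $g$. By (E1), choose $x_{n-1},\dots,x_0$ in turn so that $E(x_i,x_{i+1})=0$. By (E2), $x_n=\Sigma_+^n(x_0)$. The left side of \eqref{eq:sum} is non-positive and $g(x_n)\ge g(x_0)$, so
\begin{equation}\label{eq:sub}
s\,D_n(x_0)\le s\,nq(s).
\end{equation}
Thus $nq(s)\ge\min I_n$ for $s>0$, and $nq(s)\le\max I_n$ for $s<0$. Letting $s\to0$ from each side gives $n\alpha'(c)\in I_n$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:orbit}]
Proposition \ref{prop:lip} gives single-valuedness, (i) and (ii). Item (iii) is the contrapositive of Proposition \ref{prop:sing}, and (iv) follows from Proposition \ref{prop:rot}. Theorem \ref{thm:orbit} follows from (iii), by induction, and from (iv).
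\end{proof}

\begin{remark}
In \cite[Section 3]{DS24}, items (i)--(iii) are also proved for $u=T^-[v]$, where $v$ is $1$-periodic and $v(x)-Bx^2$ is concave for some $B\ge0$. Under Hypothesis \ref{hyp}, our argument covers this case with $E(x,y)=v(x)+S_c(x,y)-u(y)$. Only Lemma \ref{lem:upper} needs a change. If $E(w,z)=0$, concavity gives $E(w+t,z)\le pt+(B+K)t^2$ for some $p$ and all $|t|\le1$, and $E\ge0$ forces $p=0$. So the lemma holds with $B+K$ and $v$ in place of $K$ and $u$. Propositions \ref{prop:lip} and \ref{prop:sing} then show that the optimal forward map of $u$ satisfies (i) and (ii) and sends $\Sing(v)$ into $\Sing(u)$. Some auxiliary results of \cite{DS24} allow costs that are not $C^2$. These lie outside Theorem \ref{thm:main}, and we do not treat them.
\end{remark}

\appendix

\section{Differentiability of the $\alpha$-function}\label{sec:alpha}

The following fact is classical \cite{Mat90,Mat91}. We prove it from \eqref{eq:sum} and \eqref{eq:sub}, which were obtained without assuming it.

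\begin{proposition}
The function $\alpha$ is differentiable at $c$.
\end{proposition}

\begin{proof}
Fix $n$, let $0<|s|\le\frac12$, and keep the notation of Section \ref{sec:rot}. Take a minimum point $y_n\in[0,1]$ of $g$, and choose $y_{n-1},\dots,y_0$ in turn so that $\widetilde E(y_i,y_{i+1})=0$. By \eqref{eq:sum} applied to these points, and then by \eqref{eq:sub},
\begin{equation}\label{eq:sandwich}
0\le\sum_{i=0}^{n-1}E(y_i,y_{i+1})\le s\big(y_n-y_0-nq(s)\big)\le s\big(y_n-y_0-D_n(x_0)\big).
\end{equation}
In particular, $nq(s)$ lies between $D_n(x_0)\in I_n$ and $y_n-y_0$.

Put $\ell=\sum_i|y_{i+1}-y_i|$ and $M=\max|D_n|$. By \eqref{eq:coercive} and \eqref{eq:sandwich}, $\ell-nR\le\frac12(\ell+M)$, that is, $\ell\le2nR+M$. So $(y_0,\dots,y_n)$ stays in a compact set independent of $s$, and the sum in \eqref{eq:sandwich} tends to $0$ as $s\to0$. By (E2), every accumulation point of $(y_0,\dots,y_n)$ as $s\to0$ is an orbit segment of $\Sigma_+$. Hence the distance from $y_n-y_0$ to $I_n$ tends to $0$, and so does the distance from $nq(s)$ to $I_n$.

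It follows that $\liminf_{s\to0}q(s)$ and $\limsup_{s\to0}q(s)$ are finite and differ by at most $1/n$. As $n$ is arbitrary, they are equal.
\end{proof}

\end{document}
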